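\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{situation}[theorem]{Situation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
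\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sG}{\mathsf G}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\oM}{\overline M}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The logarithmic Quot space over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct proper logarithmic Quot spaces for every projective morphism of noetherian fine and saturated logarithmic schemes and every coherent sheaf. Once the Hilbert polynomial is fixed, the moduli problem is represented, up to logarithmic alteration, by a proper algebraic stack with finite diagonalisable stabilisers. Nothing is assumed about smoothness, flatness, monodromy or the characteristic. For a morphism which is only separated and of finite type we prove the corresponding representability theorem. This extends results of Kennedy-Hunt and of Kennedy-Hunt--Ranganathan on simple normal crossings pairs over a field. The proofs use a rigidity lemma for flat quotients, a quotient construction in piecewise linear geometry, and a positivity property of the tropical Chern character.
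\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Grothendieck's Quot scheme exists for any coherent sheaf on any projective scheme over a noetherian base, and much of its usefulness comes from this generality. Kennedy-Hunt \cite{KH} introduced a logarithmic Quot space for a complex projective simple normal crossings pair and a logarithmically flat sheaf. He proved that it has Deligne--Mumford models which are separated and universally closed. Kennedy-Hunt and Ranganathan \cite{KR} then proved boundedness. We answer the following question affirmatively.
\begin{center}
\fbox{\parbox{0.9\linewidth}{\centering Does every projective morphism of logarithmic schemes, with every coherent sheaf, have a proper logarithmic Quot space?}}
\end{center}

\subsection{The logarithmic Quot space}
All logarithmic structures and their fibre products are fine and saturated. Throughout, $B$ is a noetherian logarithmic scheme, $X\to B$ is a separated morphism of finite type, and $\cE$ is a coherent sheaf on $X$. Test objects $S$ are noetherian logarithmic schemes over $B$.

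A \emph{logarithmic quotient} over $S$ consists of a logarithmic modification $Y\to X_S$ and a quotient $\cE_Y\twoheadrightarrow\cF$ which is logarithmically flat over $S$ and has support proper over $S$. Here a logarithmic modification is \'etale locally pulled back from a subdivision of a cone. Logarithmically flat means flat over Olsson's stack $\mathrm{Log}_S$ \cite{Ols}. We identify a quotient with its pullback to any further modification.

We work up to logarithmic alteration of the base. Write $V_\sigma$ for the affine toric scheme over $\ZZ$ of a cone $\sigma$. Subdivide $\sigma$ into cones $\sigma_i$ and pass to a sublattice of finite index. The pullback of $\{V_{\sigma_i}\to V_\sigma\}$ along a morphism $S\to V_\sigma$ is a \emph{toric cover} of $S$. The words \emph{cover}, \emph{locally} and \emph{sheaf} refer to the topology generated by strict \'etale covers and toric covers. In characteristic zero this is the full logarithmic \'etale topology. The \emph{logarithmic Quot space}
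$$\Quot(X/B,\cE)$$
is the sheaf associated to the presheaf of logarithmic quotients. A subsheaf is \emph{open} if its preimage under any $S\to\Quot(X/B,\cE)$ is, locally on $S$, an open subscheme.

Locally on $S$, a logarithmic quotient has a representative with $Y\to S$ saturated, and then $\cF$ is flat over $S$. If $H$ is a relatively ample line bundle on $X$, the \emph{Hilbert polynomial} is $m\mapsto\chi(\cF_s\otimes H^m)$. Fixing it to be $\Phi$ defines an open and closed subsheaf $\Quot^\Phi(X/B,\cE)$. See Section~\ref{sec:embedding}.

\subsection{Key outcomes}
A \emph{model} of a subsheaf $\mathcal U\subset\Quot(X/B,\cE)$ is an algebraic stack $\sQ$ with logarithmic structure having the following properties.
\begin{enumerate}[(1)]
\item It is separated and of finite type over $B$, with finite diagonalisable stabilisers.
\item It is an open substack of the ordinary relative Quot space $\mathrm{Quot}(\cX/\fB,\cE)$, with the logarithmic structure pulled back from $\fB$. Here $\fB$ is an algebraic stack logarithmically \'etale over $B$, and $\cX\to X_\fB$ is a logarithmic modification which is saturated over $\fB$.
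\item The universal quotient over $\sQ$ is logarithmically flat, and identifies the sheafification $\sQ^\sharp$ of the functor of points of $\sQ$ with $\mathcal U$.
\end{enumerate}
In characteristic zero a model is thus a Deligne--Mumford stack.

\begin{maintheorem}\label{thm:A}
Suppose $X\to B$ is projective. For every coherent sheaf $\cE$ and every polynomial $\Phi$, the logarithmic Quot space $\Quot^\Phi(X/B,\cE)$ has a model which is proper over $B$.
\end{maintheorem}

The theorem covers normal crossings divisors with self-intersections, singular toroidal pairs, degenerations over bases of any dimension, and families in mixed characteristic. Neither $X$ nor $\cE$ need be logarithmically flat over $B$, and $X\to B$ need not be integral. For representability we can also drop projectivity.

\begin{maintheorem}\label{thm:B}
Let $X\to B$ be separated and of finite type, and let $\cE$ be coherent.

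\noindent\textbf{Representability.} The sheaf $\Quot(X/B,\cE)$ is a filtered union of open subsheaves which have models.

\noindent\textbf{Valuative criterion.} Suppose $X\to B$ is proper. A logarithmic quotient over the generic point of a logarithmic trait over $B$ extends uniquely, after an extension of the trait.
\end{maintheorem}

Logarithmic traits are defined in Section~\ref{sec:traits}. The functor in \cite{KH} is sheafified only in the strict \'etale topology, and that paper describes a whole system of models through subdivisions of a tropical moduli space. Our topology does not distinguish between these models. We prove that models exist, and do not classify them.

\subsection{Representability and tropicalisation}
After a logarithmic blowup, $X$ embeds in a logarithmic compactification of a torsor $\cT$ under a torus $T$. This leads to the point of view used throughout.
\begin{quote}
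\textbf{Slogan:} A logarithmic quotient is a $T$-equivariant flat family of ordinary quotients on $\cT$, parametrised by a broken toric variety.
\end{quote}
The stabilisers of the members of this family form its \emph{tropical support}. We prove that the tropical support varies continuously and detects the expansions on which the quotient is defined. We then construct piecewise linear functions of the tropical support, and a model is obtained by choosing a fan on their target.

Boundedness comes from a second tropical invariant. Each component of the Chern character of a quotient is a balanced tropical cycle. We show that such a cycle can have negative weights only at places singled out by the cycles of higher dimension, and that there its weights are bounded below. The argument is uniform in the ground field, as it must be over an arithmetic base.

\subsection{Structure of the paper}
Section~\ref{sec:PL} is polyhedral, and Section~\ref{sec:torsors} passes from $X$ to a torsor. Section~\ref{sec:support} studies tropical support. Limits are constructed in Section~\ref{sec:limits} and boundedness is proved in Section~\ref{sec:bounded}. Section~\ref{sec:quot} builds the models and proves both theorems. Section~\ref{sec:examples} has two examples.

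\subsection{Connection to literature}
We use no theorem of \cite{KH} or \cite{KR}, but we borrow several ideas from them and from earlier work.
\begin{enumerate}[(i)]
\item \textbf{Expansions.} Li and Wu \cite{LW} treat smooth pairs and simple degenerations over a curve. Maulik and Ranganathan \cite{MR} treat subschemes of dimension at most one in simple normal crossings geometries. Cutting a model out of a relative Quot space is the method of those papers and of \cite{KH}.
\item \textbf{Tropical support.} The definition by torus stabilisers is due to Kennedy-Hunt, and Proposition~\ref{prop:continuity} corresponds to his openness of stability. Proposition~\ref{prop:descent} is a version in families of the canonical transversalisation theorem \cite[Theorem B]{KR}. We deduce both from one rigidity lemma, which needs no polarisation.
\item \textbf{Limits.} Flattening by an orbit closure in a Quot scheme is Tevelev's idea \cite{Tev}. The treatment of a generic point with logarithmic structure follows the plan of \cite{MR,KH}.
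\item \textbf{Boundedness.} The strategy of combining a $K$-theoretic balancing condition with projection to tropical hypersurfaces comes from \cite{KR}. The projection argument goes back to Nishinou and Siebert \cite{NS}. Tropical cycles obtained from a Chern character appear in work of A.~Gross \cite{Gro}.
\item \textbf{General logarithmic structures.} Reduction to a globally generated logarithmic structure is the method of \cite{ACMW} for stable maps. Lemma~\ref{lem:framing} is a weak form of their Proposition 1.3.1, with a short proof valid over $\ZZ$.
\item \textbf{Logarithmic \'etale descent.} Coherent sheaves and moduli spaces in the full logarithmic \'etale topology are studied in \cite{DHKMS}. The introduction of \cite{KH26} records the expectation that logarithmic Hilbert schemes are representable in that setting. Theorem~\ref{thm:B} is a result of this kind for targets which are logarithmic schemes.
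\end{enumerate}

\section{Piecewise linear geometry}\label{sec:PL}

Cones, hyperplanes and linear maps are rational, and fans are finite. Fix $N=\ZZ^n$, with dual $N^\vee$ and split torus $T$.

\subsection{Reduced subdivisions}
Let $\sigma$ be a strictly convex cone and let $\Gamma$ be a subdivision of $\sigma\times N_\RR$ into strictly convex cones. It defines a proper morphism $V_\Gamma\to V_\sigma$ of toric schemes, with $T$ acting on the fibres.

For $\gamma\in\Gamma$ and $z\in\sigma$ write $\gamma_z\subset N_\RR$ for the fibre of $\gamma$ over $z$. These polyhedra form a decomposition $\Gamma_z$ of $N_\RR$. Let $N_\gamma$ be the intersection of the span of $\gamma$ with $N_\RR$, and let $T_\gamma\subset T$ be the corresponding subtorus. An \emph{arrangement} is a subdivision cut out by finitely many hyperplanes, among them the coordinate hyperplanes of $N_\RR$. Every subdivision is refined by an arrangement.

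\begin{definition}
We call $\Gamma$ \emph{reduced} if each $\gamma\in\Gamma$ maps onto a face $\tau$ of $\sigma$, and for each $u\in N^\vee$ which is non-negative on $\gamma_0$, the function $\mu_u(z)=\min_{\gamma_z}u$ is integral linear on $\tau$.
\end{definition}

The next lemma collects standard facts from weak semistable reduction \cite{AK,Mol}.

\begin{lemma}\label{lem:reduced}
\begin{enumerate}[(1)]
\item If $\Gamma$ is reduced then $V_\Gamma\to V_\sigma$ is flat with reduced geometric fibres. A geometric fibre over the orbit of $\tau$ is the union of $T$-orbits $O_\gamma\cong T/T_\gamma$, indexed by the cones $\gamma$ mapping onto $\tau$. The pullback of $\Gamma$ along a map of cones $\sigma'\to\sigma$ is reduced, and its toric scheme is the ordinary base change of $V_\Gamma$.
\item Finitely many subdivisions become reduced after subdividing $\sigma$ and passing to a sublattice of finite index.
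\item If $\Gamma'$ refines $\Gamma$ and both are reduced, then $\pi\colon V_{\Gamma'}\to V_\Gamma$ satisfies $R\pi_*\cO=\cO$ after any base change to a $V_\sigma$-scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A character $(p,u)$ is non-negative on $\gamma$ exactly when $u\geq0$ on $\gamma_0$ and $p+\mu_u\geq0$ on $\tau$. Thus
\begin{equation}\label{eq:basis}
\cO(V_\gamma)=\bigoplus_{u\in\gamma_0^\vee\cap N^\vee}\cO(V_\tau)\,\chi_u ,
\end{equation}
where $\chi_u$ is a monomial of $T$-weight $u$ with $p=-\mu_u$ on $\tau$. Up to units $\chi_u^j=\chi_{ju}$, and $\chi_u$ is invertible exactly when $u$ kills $N_\gamma$. The same monomials give the basis after pullback to $\sigma'$. All the assertions follow.

(2) Choose a simplicial subdivision of $\sigma$ in which the image of every given cone is a union of cones. After pullback each cone $\gamma$ maps onto a cone, so each ray of $\gamma$ maps to a ray or to zero. If the $e_i$ generate the image of $\gamma$ and $z=\sum z_ie_i$, then $\gamma_z=\gamma_0+\sum z_i\gamma_{e_i}$. So the $\mu_u$ are linear with bounded denominators, and these are cleared on a sublattice.

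(3) Before base change this is the usual vanishing theorem for toric modifications. So over $V_\gamma$ the augmented \v Cech complex of the invariant affine cover of $\pi^{-1}(V_\gamma)$ is bounded and exact. Its terms are flat over $V_\sigma$, so it stays exact after base change.
\end{proof}

\subsection{Invariant functions}
A \emph{conical set} is a finite disjoint union of supports of fans. A map from a conical set is \emph{piecewise linear} if it is linear on the cones of some fan structure.

\begin{proposition}\label{prop:invariant}
Let $Z$ be a conical set and let $\mathscr R\subset Z\times Z$ be an equivalence relation which is a finite union of cones and has finite classes. There is an $\mathscr R$-invariant piecewise linear map $f\colon Z\to\RR^k$ with finite fibres.
\end{proposition}

\begin{proof}
We use induction on $d=\dim Z$, taking $f=0$ if $d=0$. A linear map with finite fibres on a cone is injective on its span. So the first projection $p_1\colon\mathscr R\to Z$ is proper, and the classes have bounded size.

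Choose fan structures for which $p_1$ maps each cone isomorphically onto a cone. Let $Z'$ be the saturation under $\mathscr R$ of the $(d-1)$-skeleton of $Z$. It is a conical set of dimension less than $d$, and $p_1$ is a covering map over $Z\setminus Z'$. Let $f'$ be a solution for $Z'$.

Choose a simplicial fan on $Z$ in which each cone meets $Z'$ in a face on which $f'$ is linear. Add to the target of $f'$ a basis vector $e_\rho$ for each ray $\rho$ not in $Z'$. Extend $f'$ to a map $g$, linear on cones, by sending the generator of $\rho$ to $e_\rho$. Then $g$ is injective on each cone.

For each coordinate $g_i$, list the numbers $g_i(z')$, $z'\sim z$, in increasing order with multiplicity. Let $f_{ij}(z)$ be the $j$th entry, or the last one if the list is shorter. Here $j$ runs up to the maximal size of a class. The map $f=(f_{ij})$ is invariant and homogeneous, and its graph is a Boolean combination of linear inequalities. It is continuous on $Z\setminus Z'$ because $p_1$ is a covering there. It is continuous at $z\in Z'$ because $p_1$ is proper and $g$ is constant on the class of $z$. Hence $f$ is piecewise linear. Finally, $f(z)$ leaves finitely many possibilities for $g(z)$, and so for $z$.
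\end{proof}

\section{Logarithmic quotients and torus torsors}\label{sec:torsors}

For a geometric point $s$ of a logarithmic scheme $S$ put $\sigma_s=\Hom(\oM_{S,s},\RR_{\geq0})$. A \emph{chart} is a strict morphism $S\to V_\sigma$, where $\sigma$ is dual to a sharp monoid. It identifies each $\sigma_s$ with a face of $\sigma$, and is \emph{centred at $s$} if $\sigma_s=\sigma$. Every point has an \'etale neighbourhood with a chart centred at that point.

\subsection{Framings}
A \emph{framing} of a logarithmic scheme is a finite list of global sections of $\oM$ which generate every stalk of $\oM^\gp$.

\begin{lemma}\label{lem:framing}
Every noetherian logarithmic scheme has a logarithmic blowup with a framing $\delta_1,\dots,\delta_n$ such that $\cO(-\sum\delta_i)$ is relatively ample.
\end{lemma}

\begin{proof}
Let $P$ be a sharp fine and saturated monoid of rank $r$, let $\ell$ be a prime and let $k\geq0$. Let $I_{\ell,k}\subset P$ be the ideal generated by the sums $p_1+\dots+p_j$, $j\ge 0$, for which the $p_i\in P$ span a subspace of codimension at most $k$ in $P^\gp/\ell$. For a face $F$, the image of this ideal in $P/F$ is the ideal defined by the same rule. Indeed, one may lift a list from $P/F$ and append generators of $F$. So the rule defines a coherent sheaf of ideals in $\oM$.

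Fix $\ell$ and blow up the product of these ideals, with $k$ running up to the maximal rank. Each ideal acquires a global generator $\delta_{\ell,k}$. Take a chart $P$ and a general point $z$ in a maximal cone of the resulting subdivision. Choose $p_1,\dots,p_r\in P$ successively, each of least value at $z$ subject to being independent of its predecessors modulo $\ell$. Since the greedy algorithm is optimal for linear independence, $\delta_{\ell,k}=p_1+\dots+p_{r-k}$ on this cone for $k\le r$. So the $\delta_{\ell,k}$ generate a subgroup of $P^\gp$ of finite index prime to $\ell$.

Do this for $\ell=2$. Finitely many charts suffice, so finitely many indices occur. Now blow up the product of the ideals for $2$ and for all primes dividing these indices. On each maximal cone the sections generate $P^\gp$, and the stalks of $\oM^\gp$ are quotients of $P^\gp$. The sum of the sections generates the ideal that was blown up, which gives the ampleness.
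\end{proof}

Apply the lemma to obtain $B'\to B$ and then $X'\to X\times_BB'$. The monomorphism $B'\to B$ is a cover, and modifications of $X'_S$ are cofinal among those of $X_S$ for $S$ over $B'$. So the logarithmic Quot space is unchanged, and a model over $B'$ is a model over $B$.

\emph{From now on $B$ has a framing of length $b$, and $X$ has a framing $\delta=(\delta_1,\dots,\delta_n)$.} In the projective case we keep the letter $H$ for the pullback of the original polarisation. Then $H^c(-\sum\delta_i)$ is relatively ample for $c\gg0$.

\subsection{Expansions of a torsor}

\begin{situation}\label{sit:torsor}
Let $W$ be a separated scheme of finite type over the scheme underlying $B$. Let $\cT\to W$ be a $T$-torsor and $\cE$ a coherent sheaf on $W$. Given $S$ with a chart $\sigma$ and a subdivision $\Gamma$ of $\sigma\times N_\RR$, put
$$V_{\Gamma,S}=V_\Gamma\times_{V_\sigma}S,\qquad Y_\Gamma=(\cT\times_BV_{\Gamma,S})/T .$$
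We give $Y_\Gamma$ the logarithmic structure pulled back from $[V_{\Gamma,S}/T]$. A \emph{family on $Y_\Gamma$} is a quotient $\cF$ of the pullback of $\cE$ which is logarithmically flat over $S$ and has proper support over $S$.
\end{situation}

The logarithmic $S$-scheme $V_{\Gamma,S}$ represents the sections of $N\otimes M^\gp$ whose tropicalisation lies \'etale locally in a cone of $\Gamma$. So the construction is functorial in $S$. The stack $[V_{\Gamma,S}/T]$ is \'etale over $\mathrm{Log}_S$ \cite[Section 5]{Ols}. Thus $\cF$ is logarithmically flat exactly when its pullback to $\cT\times_BV_{\Gamma,S}$ is flat over $V_{\Gamma,S}$. We view it as a flat family of quotients $\cF_v$ of $\cE_\cT$, indexed by $v\in V_{\Gamma,S}$, with
$$\cF_{gv}=g\cF_v\qquad(g\in T).$$
Families pull back to families under refinement and base change. If $\Gamma$ is reduced then a family is flat over $S$.

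\begin{lemma}\label{lem:pullback}
Let $\Gamma'$ refine $\Gamma$, with both reduced, and let $\pi\colon Y_{\Gamma'}\to Y_\Gamma$ be the induced map. Every family $\cF$ on $Y_\Gamma$ satisfies $R\pi_*\pi^*\cF=\cF$. In particular, pullback of families is injective.
\end{lemma}

\begin{proof}
Pull back to $\cT\times_B V_{\Gamma,S}$ and tensor the exact \v Cech complex of Lemma~\ref{lem:reduced}(3) with $\cF$. Flatness keeps it exact.
\end{proof}

\subsection{Embedding $X$}\label{sec:embedding}
Take for $W$ the scheme underlying $X$, and for $\cT$ the torsor of lifts of $\delta$ to $N\otimes M_X^\gp$. The framings embed each $\sigma_x$ in $\RR^n_{\geq0}\subset N_\RR$ and each cone of $B$ in $\RR^b$, with their lattices. The morphism $X\to B$ gives linear maps $\beta_x\colon\sigma_x\to\RR^b$. Only finitely many pairs $(\sigma_x,\beta_x)$ occur.

We always shrink a chart on $S$ so that the framing of $B$ is given by a linear map $\beta\colon\sigma\to\RR^b$. Call $\Gamma$ \emph{admissible} if each of the cones
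$$C_x=\{(z,w)\in\sigma\times\sigma_x:\beta(z)=\beta_x(w)\}$$
is a union of cones of $\Gamma$. Let $X_\Gamma\subset X_S$ be the subfunctor on which the tropical point $(z,\delta)$ lies \'etale locally in a cone of $\Gamma$.

\begin{lemma}\label{lem:embedding}
For admissible $\Gamma$, the maps $X_\Gamma\to X_S$ form a cofinal system of logarithmic modifications, and the natural map $X_\Gamma\to Y_\Gamma$ is a strict closed immersion.
\end{lemma}

\begin{proof}
Near a point over $(x,s)$, the scheme $X_S$ is strict over the Artin cone of $C_x\cap(\sigma_s\times N_\RR)$. There $X_\Gamma$ is the modification defined by restricting $\Gamma$. Any logarithmic modification is described by finitely many subdivisions of such cones, and one arrangement refines them all. This proves the first claim. By admissibility the cones of $X_\Gamma$, with their lattices, are cones of $\Gamma$, so $X_\Gamma\to Y_\Gamma$ is strict.

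The image in $Y_\Gamma$ of a point of $X_\Gamma$ records the underlying map to $W_S$ and the pullbacks of the local lifts of the $\delta_i$. These lifts and the units generate $M_X^\gp$, so the map is a monomorphism. It is proper because both sides are proper over $W_S$. A strict proper monomorphism is a closed immersion.
\end{proof}

By Lemma~\ref{lem:reduced}(2), a logarithmic quotient is therefore given locally by a family on $Y_\Gamma$ which factors through $\cE_{X_\Gamma}$, with $\Gamma$ reduced and admissible. By Lemma~\ref{lem:pullback} the factorisation can be tested on any reduced refinement.

The same lemma shows that $\chi(\cF_s\otimes H^m)$ is independent of $\Gamma$. It is locally constant by flatness, and is compatible with base change. The proof of Lemma~\ref{lem:pullback} is local and applies to any two modifications saturated over $S$, so all saturated representatives give this Hilbert polynomial.

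\subsection{Stacks of expansions}

\begin{construction}\label{cons:stack}
Write $y=(y',y'')$ for the coordinates on $\RR^b\times\RR^k$. Let $\Gamma$ be an arrangement in $\RR^{b+k}\times N_\RR$ which is admissible for $\beta(y)=y'$. Choose a complete fan $\Sigma$ on $\RR^{b+k}$ and a sublattice of finite index with two properties. First, $\Gamma$ is reduced over each cone of $\Sigma$. Second, $\tau\times\RR^k$ is a union of cones of $\Sigma$ for each cone $\tau$ of $B$. Such a choice exists by Lemma~\ref{lem:reduced}(2), and both properties persist when $\Sigma$ is refined.

Let $\mathcal A_\Sigma$ be the quotient stack of $V_\Sigma$ by its dense torus. Let $\fB$ be the functor on logarithmic $B$-schemes of maps $y$ to $\mathcal A_\Sigma$ for which $y'$ is the framing of $B$. On a chart $\tau$ of $B$ it is the pullback of $\mathcal A_{\Sigma|\tau\times\RR^k}\to\mathcal A_\tau$. So $\fB$ is an algebraic stack, strict over $\mathcal A_\Sigma$. It is logarithmically \'etale and of finite type over $B$, with affine diagonal, and its stabilisers are subgroups of tori.

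The schemes $X_\Gamma$ descend to a modification $\cX\to X_\fB$ which is saturated over $\fB$. The Quot functor of properly supported quotients for a separated morphism of finite presentation is a separated algebraic space, locally of finite presentation \cite{OS}. We obtain an algebraic stack
$$\sG\subset\mathrm{Quot}(\cX/\fB,\cE),$$
the locus where the quotient is logarithmically flat. It is open by the fibrewise criterion for flatness and properness of the support. We pull back the logarithmic structure from $\fB$.
\end{construction}

A logarithmic morphism $S\to\sG$ is a morphism $S\to\fB$ together with a logarithmically flat quotient with proper support on the pullback of $\cX$. Such a morphism has no non-trivial automorphisms, because the same holds for $\fB$.

\section{Tropical support in families}\label{sec:support}

\subsection{Rigidity}

\begin{remark}\label{rem:constant}
A quotient which is flat over an integral base is determined by its generic fibre. Consider also a flat family of quotients of a fixed sheaf, over a reduced scheme of finite type over an algebraically closed field. If the fibres at a dense set of closed points are equal, then the family is constant. Indeed, generic freeness shows this on a dense open set, and flatness extends it. Consequently, over a connected reduced base, a flat family which is constant on a dense open subset of each irreducible component is constant.
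\end{remark}

The next lemma is the classical rigidity lemma for maps to a Quot functor. That functor need not be representable here, since supports in $\cT$ are not proper.

\begin{lemma}\label{lem:rigidity}
Let $\pi\colon A'\to A$ be a proper morphism of noetherian schemes with $\pi_*\cO_{A'}=\cO_A$. Let $Y\to A$ be of finite type and let $\cE$ be coherent on $Y$. Let $\cF'$ be a quotient of the pullback of $\cE$ to $Y\times_AA'$, flat over $A'$, and put $\cG=\pi_*\cF'$. Suppose $\cF'$ is constant along the reduced geometric fibre of $\pi$ over $a\in A$. Then at all points over $a$, the map $\cE\to\cG$ is surjective, $\cG$ is flat over $A$, and $\pi^*\cG\to\cF'$ is an isomorphism.
\end{lemma}

\begin{proof}
After a flat base change, $A=\Spec\Lambda$ is local with maximal ideal $\mathfrak m$ and algebraically closed residue field. We may take $Y$ affine, and view $\cF'$ as a flat quasi-coherent sheaf on $A'$. Choose sections of $\cE$, indexed by a set $I$, which lift a vector space basis of the constant fibre.

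Put $A'_j=A'\otimes\Lambda/\mathfrak m^j$. The resulting map $\cO^{\oplus I}\to\cF'$ is an isomorphism on the reduction of $A'_j$. Its target is flat and the nilradical is nilpotent, so it is an isomorphism on $A'_j$. Hence
$$H^0(A'_j,\cF')=H^0(A'_j,\cO)^{\oplus I}.$$

By the theorem on formal functions in its Artin--Rees form \cite[III, 4.1]{EGA}, the maps
$$\Lambda/\mathfrak m^j\to H^0(A'_j,\cO),\qquad \cG/\mathfrak m^j\cG\to H^0(A'_j,\cF')$$
are isomorphisms of pro-objects. So $(\Lambda/\mathfrak m^j)^{\oplus I}\to\cG/\mathfrak m^j\cG$ is one too. Tensoring with $\Lambda/\mathfrak m^i$ makes both systems eventually constant, and shows that $\cG/\mathfrak m^i\cG$ is free on $I$ for every $i$.

The local criterion now gives flatness, and Nakayama's lemma gives surjectivity. The map $\pi^*\cG\to\cF'$ is an isomorphism modulo every power of $\mathfrak m$, and hence at every point over $a$.
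\end{proof}

\subsection{Stabilisers}
For the rest of this section we work in Situation~\ref{sit:torsor}. Let $\cF$ be a family on $Y_\Gamma$, with $\Gamma$ reduced. Let $s$ be a geometric point of $S$, let $\gamma$ map onto $\sigma_s$, and take $v\in O_\gamma$ over $s$. Define
$$L_\gamma(s)\subset N_\RR$$
to be the span of the cocharacters of the stabiliser of $\cF_v$ in $T$. It is independent of $v$ and contains $N_\gamma$.

Equality of two quotients on a fibre is a constructible condition \cite[IV, 9.4]{EGA}. So the stabilisers are closed subgroups, and over a stratum of $S$ they form a constructible subset of $T\times S$. At the generic point of an irreducible subset of the stratum, the stabiliser is cut out as a set by equations $g^u=1$. The same equations then cut it out over a dense open subset. Thus $L_\gamma$ is a constructible function of $s$.

\begin{proposition}\label{prop:continuity}
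Suppose the chart is centred at $s$. For all $s'$ in a neighbourhood of $s$, and all $\gamma'$ mapping onto $\sigma_{s'}$, we have
$$L_{\gamma'}(s')=\bigcap_\gamma L_\gamma(s),$$
where $\gamma$ runs over the cones which contain $\gamma'$ and map onto $\sigma$.
\end{proposition}

\begin{proof}
By constructibility we may assume that $s'$ specialises to $s$. We may then take $S=\Spec R$, where $R$ is a discrete valuation ring with fraction field $K$, generic point $s'$ and closed point $s$. We are free to extend $R$.

Let $A\subset V_{\Gamma,S}$ be the closure of the orbit $O_{\gamma'}$ over $K$. Its special fibre is the union of the orbits $O_\gamma$ in the statement. Indeed, $A$ meets the chart of $\gamma$ only if $\gamma\supset\gamma'$. In that case its ideal is spanned by some of the non-invertible $\chi_u$ in \eqref{eq:basis}, and these vanish on $O_\gamma$. A cocharacter which fixes the generic member of a flat family over the integral scheme $A$ fixes every member. This proves the inclusion $\subset$.

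Conversely, suppose that $\lambda$ fixes $\cF_v$ for all $v$ in the special fibre of $A$, but not for some $v\in O_{\gamma'}(K)$. Let $C_K$ be the closure of the $\lambda$-orbit of $v$ in the generic fibre. The family is not constant along $C_K$. So there is a closed point $x\in\cT_K$ such that, for every neighbourhood $U$ of $x$, the family on $U\times C_K$ is not constant.

The image of $x$ in $W_K$ lies in the image of the support of $\cF$, which is proper over $R$. After a finite extension, $x$ is therefore a $K$-point whose image extends to an $R$-point of $W$. The torsor is trivial over that point. Translating both $x$ and $v$ by an element of $T(K)$, we may assume that $x$ extends to an $R$-point of $\cT$.

Let $C\subset A$ be the closure of $C_K$. It is proper and flat over $R$ with geometrically integral generic fibre, so $H^0(C,\cO)=R$. Its special fibre is thus a connected $\lambda$-stable curve. On an invariant affine chart which meets this curve, the $\lambda$-invariant functions on $C$ are just $R$, so the chart contains at most one fixed point of the curve. Hence each component of the curve has a dense $\lambda$-orbit.

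By Remark~\ref{rem:constant} the family is constant along the reduced special fibre of $C$. Apply Lemma~\ref{lem:rigidity} to $C\to\Spec R$. It gives a neighbourhood $U$ of the special fibre of $\cT_R$ such that the family on $U\times C$ is constant. But $x\in U$, a contradiction.
\end{proof}

\subsection{Tropical support and descent}

\begin{definition}
For $z\in\sigma_s$, the \emph{tropical support} $\theta_s(z)$ is the function from $N_\RR$ to subspaces of $N_\RR$ given by
$$\theta_s(z)(w)=\bigcap\{L_\gamma(s):\gamma\text{ maps onto }\sigma_s,\ w\in\gamma_z\}.$$
A polyhedral decomposition of $N_\RR$ is \emph{adapted} to such a function $\theta$ if, for every $w$, the tangent space of the smallest cell containing $w$ lies in $\theta(w)$.
\end{definition}

The decomposition $\Gamma_z$ is adapted to $\theta_s(z)$, and refinements of adapted decompositions are adapted. Suppose $z$ and $w$ lie in the relative interiors of $\sigma_s$ and $\gamma_z$. Then Proposition~\ref{prop:continuity} with $s'=s$ gives $\theta_s(z)(w)=L_\gamma(s)$.

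\begin{lemma}\label{lem:theta}
\begin{enumerate}[(1)]
\item Tropical support is unchanged by reduced refinement of $\Gamma$, and commutes with base change.
\item If the chart is centred at $s$, then $\theta_{s'}=\theta_s|_{\sigma_{s'}}$ for all $s'$ near $s$.
\item For points $s_1,s_2$ in the bases of two families, the set of $(z_1,z_2)\in\sigma_{s_1}\times\sigma_{s_2}$ with $\theta_{s_1}(z_1)=\theta_{s_2}(z_2)$ is a finite union of cones.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\theta_s(z)$ is determined by the closed sets $\{w:\lambda\notin\theta_s(z)(w)\}$, for $\lambda\in N$. Each is the union of the $\gamma_z$ with $\lambda\notin L_\gamma(s)$. The fibres of a polyhedral cone over its image vary continuously for the Hausdorff distance, so these sets depend continuously on $z$.

It is therefore enough to prove (1) and (2) in the relative interiors of the cones. There (1) holds because the members of a pulled back family are members of the original one, and (2) is Proposition~\ref{prop:continuity}. The set in (3) is closed by continuity. Eliminating $w$ shows that it is a Boolean combination of homogeneous linear inequalities.
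\end{proof}

\begin{proposition}\label{prop:descent}
Let $\Gamma'$ refine $\Gamma$, with both reduced, and let $\cF'$ be a family on $Y_{\Gamma'}$. Suppose $\Gamma_z$ is adapted to $\theta_s(z)$ for all $s$ and all $z$ in the relative interior of $\sigma_s$. Then $\cF'$ is the pullback of a unique family on $Y_\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduced}(3), the map $V_{\Gamma',S}\to V_{\Gamma,S}$ has $\pi_*\cO=\cO$, and so has connected fibres. The geometric fibre over a point of $O_\gamma$ is a finite union of $T_\gamma$-orbits. The hypothesis says that $T_\gamma$ fixes $\cF'_v$ for every $v$ in this fibre. By Remark~\ref{rem:constant}, Lemma~\ref{lem:rigidity} applies at every point. So $\pi_*\cF'$ is the required family. It is unique by Lemma~\ref{lem:pullback}.
\end{proof}

\subsection{A normal form}
For a tropical support $\theta$ and $u\in N^\vee$ put
$$\mathrm{Pos}_u(\theta)=\{0\}\cup\{u(w):u\text{ vanishes on }\theta(w)\}.$$
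This set is finite, because $\theta$ has an adapted decomposition.

\begin{lemma}\label{lem:normalform}
Given a family over $S$, there is a finite cover of $S$ by schemes $S_i$, with charts $\sigma_i$ centred at points $s_i$, which have the following properties.
\begin{enumerate}[(1)]
\item We have $\theta_s=\theta_{s_i}|_{\sigma_s}$ for all points $s$ of $S_i$.
\item Up to common refinement, the family over $S_i$ is defined on a reduced arrangement $\Delta_i$, cut out by hyperplanes $u_{ij}(w)=a_{ij}(z)$ with $a_{ij}$ linear.
\item We have $a_{ij}(z)\in\mathrm{Pos}_{u_{ij}}(\theta_{s_i}(z))$ for all $z\in\sigma_i$.
\end{enumerate}
In particular $\theta_{s_i}(z)$ depends only on the vector $a_i(z)=(a_{ij}(z))_j$, and determines this vector up to finitely many possibilities.
\end{lemma}

\begin{proof}
Take a chart $\sigma$ centred at a point $s$, small enough for Lemma~\ref{lem:theta}(2). For each $\gamma$ mapping onto $\sigma$, choose forms $u\in N^\vee$ whose common kernel is $L_\gamma(s)$. Each is constant on $\gamma_z$, with a value $a(z)$ linear in $z$. Since $\theta_s(z)(w)\subset L_\gamma(s)$ for $w\in\gamma_z$, we have $a(z)\in\mathrm{Pos}_u(\theta_s(z))$.

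Let $\Delta$ be cut out by all the hyperplanes $u(w)=a(z)$ and the coordinate hyperplanes. If $w\in\gamma_z$, then all the hyperplanes chosen for $\gamma$ pass through $w$. Hence $\Delta_z$ is adapted to $\theta_s(z)$ for every $z\in\sigma$.

Pass to a toric cover on which $\Delta$ and its common refinement with $\Gamma$ are reduced. Each member is centred at a point over $s$, and Proposition~\ref{prop:descent} applies to it. Quasi-compactness gives a finite cover. For the last sentence, compute $\theta_{s_i}$ using $\Delta_i$. Its cones over $\sigma_i$ are defined by sign conditions on the functions $u_{ij}(w)-a_{ij}(z)$.
\end{proof}

\section{Flat limits}\label{sec:limits}

\subsection{Logarithmic traits}\label{sec:traits}
Let $R$ be a strictly henselian discrete valuation ring with fraction field $K$ and uniformiser $\varpi$. The \emph{logarithmic trait} $S_m$ is $\Spec R$ with the logarithmic structure
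$$M_m=\langle R^*,\ \varpi,\ t\varpi^{-m}\rangle\subset t^\ZZ\times K^*,\qquad t\varpi^{-m}\mapsto0 .$$
Its generic point $\eta$ is the standard logarithmic point over $K$, with generator $t$. An \emph{extension} of $S_m$ is obtained by extending $R$, taking a root of $t$, and increasing $m$ as needed.

\begin{lemma}\label{lem:traits}
\begin{enumerate}[(1)]
\item Let $\Spec R\to Z$ be a map to the stack underlying a logarithmic algebraic stack. Its generic point lifts to a logarithmic morphism $\eta\to Z$. Every such lift extends uniquely to $S_m$ for $m\gg0$.
\item Given a cover of $S_m$, some extension of $S_m$ factors through one of its members.
\end{enumerate}
\end{lemma}

\begin{proof}
The union $M_\infty=\bigcup M_m$ consists of $R\setminus0$ and all $t^ac$ with $a>0$ and $c\in K^*$. For (1), a local homomorphism from the generic characteristic monoid to $\mathbb N$ gives a lift. Any lift sends a chart of the pulled back logarithmic structure into $M_\infty$, and so into some $M_m$. The extension is unique because $M_m$ injects into $M_\eta$.

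For (2), \'etale covers have sections, so consider a toric cover pulled back along $S_m\to V_\sigma$. After taking roots of $t$ and of finitely many elements of $K^*$, the map from characters to $t^\ZZ\times K^*$ extends to the larger character lattice. The monoid $M_\infty$ is valuative and the $\sigma_i$ cover $\sigma$. So the dual monoid of some $\sigma_i$ maps into $M_\infty$, and hence into some $M_m$.
\end{proof}

The same proof shows that a cover of a standard logarithmic point is refined by a finite field extension and a root of $t$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:limits}
Let $S_m$ be a logarithmic trait over $B$. Two logarithmic quotients over $S_m$ which agree over $\eta$ agree after an extension. If $X\to B$ is proper, then every logarithmic quotient over $\eta$ extends to $S_m$ after an extension.
\end{theorem}

\begin{proof}
After an extension, two given quotients are families on a common reduced $Y_\Gamma$ and are equal over $K$. They are flat over $R$, so they are equal. We prove existence in three steps.

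\textbf{Step I: the arrangement.} After an extension, the given quotient is a family $\cF$ for a reduced admissible subdivision over $\eta$. We view this as a decomposition $\Gamma^\eta$ of $N_\RR$ with integral vertices. For a cell $c$ and a rational point $w$ in its relative interior, $t^w$ defines a $K$-point of $O_c$ after taking a root of $t$. This point is independent of $w$. Let $\cF_c$ be the member of the family there. It is $T_c$-invariant.

Cover $W_R$ by finitely many affines $U$ on which $\cT$ is trivial. Choose closed embeddings $U\subset\mathbb A^a_R$ and surjections $\cO^r\to\cE|_U$. Over $U$, the sheaf $\cF_c$ is then a quotient of $\cO^r$ on $\mathbb A^a_K\times T$. Its closure is a $K$-point of a projective Quot scheme of $\PP^a_R\times\PP^n_R$. In a Pl\"ucker embedding with a basis of $T$-eigenvectors, its orbit map is
$$g\mapsto[\,b_jg^{u_j}\,]_j,\qquad b_j\in K^*,\ u_j\in N^\vee,$$
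where zero coordinates are omitted. By $T_c$-invariance each $u=u_i-u_j$ has a constant value $u(c)$ on $c$. Writing $x^u$ for the characters of $T$, consider the monomials
\begin{equation}\label{eq:monomial}
(b_i/b_j)\,x^u\,t^{-u(c)}.
\end{equation}
Each tropicalises to a linear form $u(w)-u(c)z_t+\val(b_i/b_j)z_\varpi$, where $z_t,z_\varpi$ are the coordinates on the cone of $S_m$.

Let $\Gamma$ be an admissible arrangement which refines $\Gamma^\eta$ over $\eta$ and contains the zero loci of these forms, for all $U,c,i,j$. After an extension $\Gamma$ is reduced. Put $V=V_{\Gamma,S_m}$ and pull $\cF$ back to $V_K$.

\textbf{Step II: one component.} The scheme $V$ is flat over $R$ with reduced generic fibre, so it is reduced. Its components $A_w$ are the closures of the orbits $\{g\,t^w:g\in T\}$, for the vertices $w$ of the generic decomposition.

Suppose $w$ lies in the relative interior of the cell $c$ of $\Gamma^\eta$. The member of the family at $g\,t^w$ is $g\cF_c$, and \eqref{eq:monomial} restricts there to the ratio of two Pl\"ucker coordinates. On every invariant affine chart of $V$, either this monomial or its inverse is regular. So one Pl\"ucker coordinate divides all the others, and the orbit map extends to $A_w$.

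Restrict the resulting flat family to $\mathbb A^a\times T$. It is a quotient of $\cE$ because this holds generically. By Remark~\ref{rem:constant} these families glue as $U$ varies. Thus $\cF$ has a flat extension over $A_w$.

\textbf{Step III: gluing.} On a chart, the ideal of a union of components of $V$ is graded and has $R$-flat quotient. It is therefore spanned by a subset of the basis \eqref{eq:basis}. It follows that the scheme-theoretic intersection of two such unions $A_1,A_2$ is flat over $R$.

Flat extensions $\cF_1,\cF_2$ over $A_1,A_2$ thus have the same restriction $\cF_{12}$ to $A_1\cap A_2$, since their restrictions agree over $K$. By patching for flat modules \cite[Th\'eor\`eme 2.2]{Fer}, the sheaf $\cF_1\times_{\cF_{12}}\cF_2$ is flat over $A_1\cup A_2$ and restricts to $\cF_i$ over $A_i$. The map to it from $\cE$ is surjective, since this holds over each $A_i$.

Adding one component at a time, we obtain a flat extension over $V$. Being flat over $R$, it is determined by its generic fibre. So it is $T$-equivariant, and its descent to $Y_\Gamma$ factors through $\cE_{X_\Gamma}$. Its support is proper because $X$ is proper.
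\end{proof}

\section{Boundedness}\label{sec:bounded}

\subsection{Chern cycles}
Until Section~\ref{sec:generalbound} we take $W=\Spec k$ with $k$ algebraically closed, $\cT=T$ and $\cE=\cO^r$. The base is the standard logarithmic point over $k$. We identify a reduced subdivision $\Gamma$ with a decomposition of $N_\RR$ with integral vertices. We freely refine $\Gamma$, and dilate it by taking roots of $t$. In particular we take it to be projective.

Let $\cV\to\mathbb A^1_k$ be the toric variety of $\Gamma$. Then $\cV_0=Y_\Gamma$, and $\cV_1$ is the toric variety of the recession fan. Write $V(c)\subset\cV_0$ for the orbit closure of a cell $c$. A fan is the special case in which $0$ is the only vertex.

A \emph{tropical $e$-cycle} is a balanced rational weighting of the $e$-cells of a decomposition, up to refinement. A decomposition \emph{carries} the cycle if the cycle is given by weights on its cells. The recession cycle $\rec Z$ gives an $e$-cone $\rho$ the total weight of the $e$-cells with recession cone $\rho$. It is balanced, and its formation commutes with pushforward along lattice maps \cite{AR,AHR}.

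A cycle carried by a complete fan is a linear functional $\langle Z,-\rangle$ on the group $A_{n-e}$ of the toric variety, with its weights as values on orbit closures \cite{FS}. We extend it by zero to other dimensions. This pairing is compatible with pushforward along toric modifications.

Let $\cF$ be a family on $\cV_0$. It is flat over $[\cV_0/T]$, over which $\cV_0$ is smooth, so it is a perfect complex. By the same flatness, its derived pullbacks to orbit closures and to refinements are the ordinary pullbacks. Define the \emph{Chern cycles} of $\cF$ by
$$\omega_e(c)=\int_{V(c)}\ch_{n-e}(\cF)\ \in\ \tfrac1{n!}\ZZ,\qquad\dim c=e .$$
Each $\omega_e$ is balanced, because divisors of characters on orbit closures are rationally trivial. It is independent of refinement by the projection formula.

The restriction $\cF|_{V(c)}$ is logarithmically flat on the toric variety $V(c)$. Its Chern cycles are the germs of the $\omega_e$ along $c$, for $e\geq\dim c$, divided by the tangent space $N_c$.

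\begin{lemma}\label{lem:RR}
Let $\alpha\in A_{n-e+1}(\cV)_\QQ$ have Gysin restrictions $\alpha_0,\alpha_1$ to $\cV_0,\cV_1$. Then
$$\int\ch_{n-e}(\cF)\cap\alpha_0=\langle\rec\omega_e,\alpha_1\rangle .$$
For a line bundle $L$ on $\cV$ we have
\begin{equation}\label{eq:RR}
\chi(\cF\otimes L)=\sum_e\langle\rec\omega_e,\ \ch(L)\cap\Td(\cV_1)\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The Chow group of $\cV$ is generated by orbit closures. For one contained in $\cV_0$, both restrictions vanish. The orbit closure of a recession cone $\rho$ restricts on $\cV_0$ to the sum of the $V(c)$, over the $e$-cells $c$ with recession cone $\rho$. The multiplicities are one because the vertices are integral. This proves the first formula.

Both fibres have trivial normal bundle, so their Todd classes are the restrictions of $\Td(\cV)$. Now \eqref{eq:RR} is the Riemann--Roch theorem \cite[Theorem 18.3]{Ful}.
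\end{proof}

Each term of \eqref{eq:RR} can be computed on a smooth refinement of the recession fan, since Todd classes push forward to Todd classes. So it depends only on $\rec\omega_e$ and on the support function of $L|_{\cV_1}$, and not on $k$.

\subsection{Positivity}

\begin{proposition}\label{prop:positivity}
Let $\cG$ be a logarithmically flat quotient of $\cO^r$ on a projective toric variety of dimension $n$, with Chern cycles $\omega_0\in\QQ$ and $\omega_1,\dots,\omega_n$.
\begin{enumerate}[(1)]
\item If a projective fan $\Sigma$ carries $\omega_1,\dots,\omega_n$, then up to common refinement $\cG$ is a logarithmically flat quotient on $V_{\Sigma,k}$.
\item Suppose $\omega_1,\dots,\omega_n$ are invariant under translation by $\RR\lambda$, for a primitive $\lambda\in N$. Then $\omega_0\geq0$. If $\omega_0=0$, then $\cG$ is $\lambda$-invariant.
\item The number $\omega_0$ is bounded below in terms of $r$ and $\omega_1,\dots,\omega_n$, independently of $k$.
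\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) and (2) together by induction on $n$. First note a consequence of (2) in dimension $n-\dim c$, valid for any family on $\cV_0$.
\begin{quote}
$(\ast)$ Suppose the cycles $\omega_e$ with $e\geq\dim c$ are invariant, near the relative interior of $c$, under a rational subspace $\Lambda\supset N_c$. Then $\Lambda\subset L_c$.
\end{quote}
Indeed, the Chern cycles of the restriction to $V(c)$ are invariant under $\Lambda/N_c$. If this space is non-zero, then the zero-dimensional one vanishes and (2) applies.

For (1), pass to a common refinement and apply $(\ast)$ to its non-zero cones. This uses (2) only in dimension less than $n$. It shows that $\Sigma$ is adapted, and Proposition~\ref{prop:descent} gives the claim.

For (2), split $N=N'\oplus\ZZ\lambda$. Choose a smooth projective fan on $N'_\RR$ which carries the quotients of $\omega_1,\dots,\omega_n$ by $\RR\lambda$, and let $V'$ be its toric variety. By (1), $\cG$ is defined on $V'\times\PP^1$. Let $p$ be the projection to $V'$ and put
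$$\mathcal D=Rp_*(\cG\otimes\cO_{\PP^1}(-1)).$$
Since $\cG$ is a quotient of $\cO^r$, the first higher direct image vanishes. So $\mathcal D$ is a sheaf.

By Grothendieck--Riemann--Roch, $\ch(\mathcal D)=p_*\ch(\cG)$. The integral of this class over the orbit closure of a cone $c'$ is the weight of $c'\times\{0\}$. For $c'\neq0$ this weight vanishes by $\lambda$-invariance. So $\ch(\mathcal D)=\omega_0[\mathrm{pt}]$, and $\mathcal D$ has constant Hilbert polynomial $\omega_0$. Thus $\omega_0$ is the length of $\mathcal D$. If it is zero, then the resolution of the diagonal of $\PP^1$ gives $\cG=p^*p_*\cG$. The quotient is then pulled back from $V'$, so it is $\lambda$-invariant.

For (3), use (1) to place $\cG$ on a fixed smooth toric variety with a fixed projective embedding. By \eqref{eq:RR}, the polynomial $\chi(\cG(m))-\omega_0$ is determined by $\omega_1,\dots,\omega_n$. So the restriction $\cG'$ to a general hyperplane has known Hilbert polynomial.

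Mumford's bound on the regularity of subsheaves of $\cO^r$ \cite{Nit} gives an $m_0\geq 0$, depending only on these data, with the following property. For $m\geq m_0$ the sheaf $\cG'(m)$ has no higher cohomology, and its sections come from $\cO^r(m)$. Then $H^i(\cG(m-1))\to H^i(\cG(m))$ is injective for $i\geq1$ and $m\geq m_0$. By Serre vanishing $\chi(\cG(m_0))\geq0$, which bounds $\omega_0$ below.
\end{proof}

Statement $(\ast)$ now holds for all cells, which gives the following.

\begin{corollary}\label{cor:adapted}
A decomposition which carries all the Chern cycles of a family on $\cV_0$ is adapted to its tropical support.
\end{corollary}

\subsection{The toric case}

\begin{proposition}\label{prop:toricbound}
Fix $r$, a polynomial $\Phi$, and a projective fan on $N_\RR$. On its toric scheme fix an ample line bundle $A$, a nef line bundle $H$, and an effective invariant Cartier divisor $D$. Consider all fields $k$, all $\Gamma$ refining the fan, and all families $\cF$ such that
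$$\chi(\cF\otimes H^m)=\Phi(m),\qquad H\cong A(D)\text{ on the support of }\cF .$$
Then the Chern cycles of $\cF$ have bounded weights. They are carried by an arrangement with a bounded number of affine hyperplanes, whose primitive normal vectors are bounded. The bounds depend only on the fixed data.
\end{proposition}

\begin{proof}
Call an arrangement as in the statement \emph{bounded}. The positions of its hyperplanes are not restricted. Cycles with bounded weights in $\frac1{n!}\ZZ$ which are carried by bounded arrangements have finitely many possible germs, and finitely many possible recession cycles.

We use descending induction on $e$. The cycle $\omega_n$ is a constant between $0$ and $r$. Suppose that the $\omega_j$ with $j>e$ have bounded weights and are carried by a bounded arrangement $\Delta$. We may assume that $\Gamma$ refines $\Delta$.

\textbf{Step I: an effective cycle.} Let $\Xi$ be the sum of the $e$-dimensional flats of $\Delta$, each with weight one. Let $c$ be an $e$-cell of $\Gamma$. If $c$ lies in no such flat, then its interior lies in a cell of $\Delta$ of larger dimension. Proposition~\ref{prop:positivity}(2), applied to $\cF|_{V(c)}$, gives $\omega_e(c)\geq0$.

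If $c$ lies in such a flat, there are finitely many possibilities for $N_c$ and for the positive-dimensional Chern cycles of $\cF|_{V(c)}$. Proposition~\ref{prop:positivity}(3) then bounds $\omega_e(c)$ below. Hence $Z=\omega_e+C\,\Xi$ is effective for some bounded integer $C$.

\textbf{Step II: its degree.} By \eqref{eq:RR}, the coefficient of $m^e$ in $\Phi$ is $\langle\rec\omega_e,H^e\rangle/e!$ plus terms determined by the $\rec\omega_j$ with $j>e$. So $\langle\rec\omega_e,H^e\rangle$ is bounded.

The class $\ch_{n-e}(\cF)\cap[\cV_0]$ comes from the support of $\cF$ \cite[Section 18.1]{Ful}, so it is killed by $H-A-D$. By Lemma~\ref{lem:RR},
$$\langle\rec\omega_e,H^e\rangle=\langle\rec\omega_e,A^e+\epsilon\rangle,\qquad\epsilon=D\sum_{i=0}^{e-1}H^iA^{e-1-i}.$$
Thus $\langle\rec Z,A^e+\epsilon\rangle$ is bounded. Nef toric bundles are globally generated, and effective classes on a complete toric variety are represented by effective invariant cycles. So $\langle\rec Z,\epsilon\rangle\geq0$, and $\langle\rec Z,A^e\rangle$ is bounded.

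\textbf{Step III: projection.} Let $p\colon N\to\ZZ^{e+1}$ be a coordinate projection. On a toric modification, let $H_p$ be the pullback of the hyperplane class of $\PP^{e+1}$. For a fixed $a$ the class $aA-H_p$ is effective. As in Step II, it follows that
$$\langle\rec Z,H_p^e\rangle\leq a^e\langle\rec Z,A^e\rangle .$$
By the projection formula, the left side is the degree of $p_*Z$.

An effective integral tropical cycle of codimension one is the corner locus of a tropical polynomial \cite[Proposition 3.3.10]{MS}. Its degree is the least dilation of the standard simplex which contains a translate of the Newton polytope. So $n!\,p_*Z$ has bounded Newton polytope. It therefore has bounded weights and is supported on boundedly many hyperplanes with bounded normals. Add the preimages of these hyperplanes to $\Delta$, for all $p$.

A cell of positive weight in $Z$ projects injectively to some set of $e$ coordinates. Adjoining each remaining coordinate in turn gives $n-e$ of the new hyperplanes, and they cut out the affine span of the cell. So $Z$ is supported on the $e$-skeleton of the new arrangement. By balancing, its weight is constant on each $e$-cell of that arrangement. Its weights are at most those of the $p_*Z$, because $Z$ is effective. The same conclusions follow for $\omega_e=Z-C\,\Xi$.
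\end{proof}

\subsection{The general case}\label{sec:generalbound}

\begin{theorem}\label{thm:bounded}
Let $X\to B$ be projective. There is a logarithmic scheme $S$ of finite type over $B$ and a morphism $S\to\Quot^\Phi(X/B,\cE)$ with the following property. Every standard logarithmic point of $\Quot^\Phi(X/B,\cE)$ over an algebraically closed field lifts to $S$ after taking a root of $t$.
\end{theorem}

\begin{proof}
We may assume that $B$ is affine. Twisting by a power of $H$ only shifts $\Phi$, so we may assume that $\cE$ is a quotient of $\cO^r$.

\textbf{Step I: an ambient toric scheme.} Choose $a,c>0$ such that $H'=H^c(-a\sum\delta_i)$ is very ample, and $H^c$ and all the $H'(\pm\delta_i)$ are globally generated. These $2n+2$ bundles embed $W$ in $P_B$, where $P$ is a product of projective spaces over $\ZZ$. The bundles $\cO(\delta_i)$ extend to $P$, and hence so does $\cT$.

Let $\overline P\to P$ be the associated bundle with fibre the toric variety $\PP^n$. Write $D_1,\dots,D_n,D_\infty$ for its fibrewise boundary divisors. For some $d>0$ the bundle $A=\cO_P(d,\dots,d)(D_\infty)$ is ample.

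If $\Gamma$ refines the fan of $\PP^n$, then $X_\Gamma$ maps to $\overline P$. The cones $\sigma_x$ lie in $\RR^n_{\geq0}$, so $X_\Gamma$ misses $D_\infty$, and $\cO(D_i)$ pulls back to $\cO(\delta_i)$. Put $D=ad(2n+1)\sum_{i=1}^n D_i$. Then $A(D)$ restricts on $X_\Gamma$ to $H^{cd(2n+2)}$. This is also the restriction of a nef bundle on $\overline P$, coming from the factor of $P$ defined by $H^c$.

\textbf{Step II: a general toric boundary.} Take a standard logarithmic point over $k$, given by a family $\cF$ on $Y_\Gamma$. Enlarge $W$ to $P_k$ and $\cE$ to $\cO^r$. Up to translation, the family has finitely many members $\cF_v$.

Choose coordinate hyperplanes in the factors of $P_k$ one at a time. We require each to avoid the associated points of the restrictions of the $\cF_v$ to all intersections of the earlier ones, including the empty intersection. Their local equations then form regular sequences on every $\cF_v$. By the fibrewise criterion, $\cF$ is flat over
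$$[V_{\Gamma,k}/T]\times[P_k/T_P],$$
where $T_P$ is the torus defined by these coordinates.

Now $\cT$ is a toric variety with torus $\widehat T\cong T\times T_P$ and lattice $\widehat N\supset N$. The scheme $Y_\Gamma$ is the special fibre of a toric degeneration for $\widehat T$, and the displayed stack is $[Y_\Gamma/\widehat T]$. So Proposition~\ref{prop:toricbound} applies on $\widehat N$, with data independent of the point. The recession cycles of the Chern cycles thus lie in a finite set. By Corollary~\ref{cor:adapted} there is also a bounded adapted arrangement in $\widehat N_\RR$.

For $w\in N_\RR$, the member of the new family at $w$ is a translate of the restriction to $\widehat T\subset\cT$ of the old member. This restriction determines the old member, which has no associated points on the chosen hyperplanes. So the two have the same stabiliser in $T$. Intersecting the arrangement with $N_\RR$ gives a bounded arrangement adapted to the original tropical support.

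\textbf{Step III: a parameter space.} Choose a list $u_1,\dots,u_l\in N^\vee$ in which every possible normal vector occurs sufficiently often. Apply Construction~\ref{cons:stack} to an admissible arrangement over $\RR^{b+l}$ which contains the hyperplanes $u_j(w)=y''_j$ and refines the fan of $\PP^n$. By Step II and Proposition~\ref{prop:descent}, each of our points lifts to $\sG$ after taking a root of $t$.

The sum of the absolute values of integral equations of the hyperplanes is strictly convex on this arrangement. It defines a relatively ample bundle on $V_\Gamma\to V_\Sigma$. After a twist from $P$ we obtain a relatively ample bundle $L$ on $(\cT\times V_\Gamma)/T\to V_\Sigma$, and so on $\cX$ over each chart of $\fB$.

A lattice point $y$ defines a map $\mathbb A^1\to V_\Sigma$. The pullback of $(\cT\times V_\Gamma)/T$ along it is a toric degeneration as in Step II, and its polarised general fibre is independent of $y$. By \eqref{eq:RR}, our quotients have finitely many Hilbert polynomials with respect to $L$. By Grothendieck's theorem they lie in a quasi-compact open substack of $\sG$. We may take the Hilbert polynomial for $H$ to be $\Phi$ on this substack. Let $S$ be a strict smooth cover of it by a scheme of finite type.
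\end{proof}

\section{The logarithmic Quot space}\label{sec:quot}

\subsection{Construction of models}
Fix a morphism $q\colon S\to\Quot(X/B,\cE)$. We construct a model of an open subsheaf through which $q$ factors.

\begin{construction}\label{cons:model}
Represent $q$ locally by families, and choose $S_i$, $s_i$, $\Delta_i$, $u_{ij}$ and $a_{ij}$ as in Lemma~\ref{lem:normalform}. Tropical support defines a function $\theta$ on the conical set
$$Z=\bigsqcup_ia_i(\sigma_i).$$
Let $\Theta$ be its set of values. The relation of having equal tropical support has finite classes by Lemma~\ref{lem:normalform}. It is a finite union of cones by Lemma~\ref{lem:theta}(3). Proposition~\ref{prop:invariant} gives an invariant piecewise linear map $f\colon Z\to\RR^k$ with finite fibres. We also view $f$ as a function on $\Theta$.

Subdivide each $\sigma_i$ into cones $\kappa$ such that $f$ is linear on $a_i(\kappa)$. It is then injective on the span of $a_i(\kappa)$. So there are linear forms $\ell_{\kappa j}$ on $\RR^k$ with
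$$a_{ij}=\ell_{\kappa j}\circ f\circ a_i\quad\text{on }\kappa .$$
Let $\Gamma$ be an admissible arrangement in $\RR^{b+k}\times N_\RR$ containing all the hyperplanes $u_{ij}(w)=\ell_{\kappa j}(y'')$. If $z\in\sigma_i$ and $y''=f(a_i(z))$, then $\Gamma_y$ refines $(\Delta_i)_z$. Therefore
\begin{equation}\label{eq:adapted}
\Gamma_y\text{ is adapted to }\theta\in\Theta\text{ whenever }y''=f(\theta).
\end{equation}

Apply Construction~\ref{cons:stack} to $\Gamma$, choosing $\Sigma$ so that every cone $(\beta,f\circ a_i)(\kappa)$ is a union of cones of $\Sigma$. Call a morphism $S'\to\sG$ \emph{stable} if
$$\theta_s(z)\in\Theta\quad\text{and}\quad y''(z)=f(\theta_s(z))$$
for all geometric points $s$ of $S'$ and all $z\in\sigma_s$. By Lemma~\ref{lem:theta}(2), the strict geometric points of $\sG$ which are stable form an open substack $\sG^{\mathrm{st}}$.
\end{construction}

Every morphism to $\sG^{\mathrm{st}}$ is stable. Conversely, a stable morphism factors through $\sG^{\mathrm{st}}$ provided each $\sigma_s$ maps onto a cone of $\Sigma$.

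Subdivide each $\kappa$ by pulling back $\Sigma$ along $(\beta,f\circ a_i)$, and pass to a sublattice on which this map is integral. This gives a toric cover of $S_i$ whose members map to $\fB$. The pullback of $\Gamma$ refines $\Delta_i$, so $q$ defines morphisms from these members to $\sG$. They are stable by Lemma~\ref{lem:normalform}(1). They map cones onto cones by the choice of $\Sigma$, so they factor through $\sG^{\mathrm{st}}$.

Let $\sQ\subset\sG^{\mathrm{st}}$ be any quasi-compact open substack containing their images. Then $q$ lifts locally to $\sQ$.

\subsection{Representability}

\begin{lemma}\label{lem:mono}
Two stable morphisms $S'\to\sG$ over $B$ which define the same point of $\Quot(X/B,\cE)$ are locally equal. In particular, $\sQ^\sharp$ is a subsheaf of $\Quot(X/B,\cE)$.
\end{lemma}

\begin{proof}
Locally the two families agree on a common reduced refinement. They then have the same tropical supports. By stability the two maps $y$ agree on every $\sigma_s$. A morphism to $\mathcal A_\Sigma$ is determined by sections of $\oM^\gp$, so the two morphisms to $\fB$ agree. The families now live on the same expansion, and they agree by Lemma~\ref{lem:pullback}.
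\end{proof}

\begin{proposition}\label{prop:open}
The subsheaf $\sQ^\sharp$ is open.
\end{proposition}

\begin{proof}
Consider a morphism $S'\to\Quot(X/B,\cE)$. We may assume it is given by a family for a reduced subdivision $\Gamma'$, over a chart $\sigma$ centred at $s$ on which Lemma~\ref{lem:theta}(2) holds everywhere. Put
$$C=\{z\in\sigma:\theta_s(z)\in\Theta\}.$$
By Lemma~\ref{lem:theta}(3), both $C$ and the graph of $f\circ\theta_s$ on $C$ are finite unions of cones. So $f\circ\theta_s$ extends to a piecewise linear map $h\colon\sigma\to\RR^k$.

Pass to a toric cover on which $C$ is a subfan and $(\beta,h)$ defines a morphism to $\fB$. We also arrange that the common refinement of $\Gamma'$ with the pullback of $\Gamma$ is reduced. Rename a member of this cover $S'$. Let $S^\circ\subset S'$ be the open set of points whose cones lie in $C$. By \eqref{eq:adapted} and Proposition~\ref{prop:descent}, the family over $S^\circ$ defines a stable morphism $S^\circ\to\sG$. Let $U\subset S^\circ$ be the preimage of $\sQ$.

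Certainly $U$ maps to $\sQ^\sharp$. Conversely, suppose that $S''\to S'$ maps to $\sQ^\sharp$. All its tropical supports lie in $\Theta$, so it factors through $S^\circ$. The composite to $\sG$ is stable. By Lemma~\ref{lem:mono} it agrees locally with a morphism to $\sQ$. Hence $S''$ factors through $U$.
\end{proof}

\subsection{Separated and proper}

\begin{proposition}\label{prop:separated}
The stack $\sQ$ is separated over $B$ and has finite diagonalisable stabilisers.
\end{proposition}

\begin{proof}
The diagonal is separated and of finite type, so we may check that it is proper using discrete valuation rings, allowing extensions. Take two $R$-points of the underlying stack over the same $R$-point of $B$, and an isomorphism between them over $K$.

By Lemma~\ref{lem:traits}(1) they lift to morphisms $S_m\to\sQ$ which are identified over $\eta$ by the given isomorphism. By the uniqueness in that lemma, they induce the same morphism to $B$. By Theorem~\ref{thm:limits}, their logarithmic quotients agree after an extension. By Lemmas~\ref{lem:mono} and~\ref{lem:traits}(2), the morphisms become isomorphic after a further extension. This isomorphism extends the given one, because logarithmic points of $\sQ$ have no non-trivial automorphisms.

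The stabilisers are closed subgroups of those of $\fB$, and hence of tori. They are proper, so they are finite and diagonalisable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have shown that every morphism $S\to\Quot(X/B,\cE)$ factors through an open subsheaf $\sQ^\sharp$ with model $\sQ$. Given two such models, apply this to the disjoint union of smooth atlases of finite type for them. Smooth surjections have sections \'etale locally, so the new subsheaf contains both. Thus the union is filtered. The valuative criterion is Theorem~\ref{thm:limits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Construction~\ref{cons:model} to the morphism of Theorem~\ref{thm:bounded}. Choose $\sQ$ inside the locus with Hilbert polynomial $\Phi$. The open subsheaf $\sQ^\sharp\subset\Quot^\Phi(X/B,\cE)$ contains every standard logarithmic point over an algebraically closed field. Every geometric point of a logarithmic scheme underlies such a point. Hence $\sQ^\sharp=\Quot^\Phi(X/B,\cE)$.

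It remains to show that $\sQ\to B$ is universally closed. Take a $K$-point of the underlying stack, lying over the generic point of an $R$-point of $B$. After a finite extension of $K$, lift it to a morphism $\eta\to\sQ$. By Lemma~\ref{lem:traits}(1) the composite $\eta\to B$ extends to some $S_m$.

By Theorem~\ref{thm:limits}, after an extension, the logarithmic quotient extends to $S_m$. It has Hilbert polynomial $\Phi$, so it is a point of $\sQ^\sharp$. By Lemma~\ref{lem:traits}(2), after another extension, it is given by a morphism $S_m\to\sQ$. By Lemma~\ref{lem:mono}, its generic point agrees with the given one after a finite extension of $K$ and a root of $t$. This is the valuative criterion for the separated finite type morphism $\sQ\to B$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Degenerations of Quot schemes}
Suppose $X\to B$ is projective, and that $X$ and $B$ have trivial logarithmic structure over an open set $B^\circ\subset B$. Over $B^\circ$, the tropical support $\theta_s(z)$ of a logarithmic quotient is independent of $z$. At a stable point the linear map $y''$ is therefore constant, and hence zero. So the point lies over the zero cone of $\Sigma$, where $\cX=X$.

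It follows that the model of Theorem~\ref{thm:A} restricts over $B^\circ$ to Grothendieck's scheme $\mathrm{Quot}^\Phi(X/B,\cE)|_{B^\circ}$. The model is thus a proper modular degeneration of the Quot scheme. This applies, for example, to a projective semistable scheme over $\ZZ_p$, and to a projective toroidal family over a base of any dimension.

\subsection{Stabilisers in positive characteristic}
Let $X$ be $\PP^1$ with the divisor $0$, over an algebraically closed field of characteristic $p$, and take $\cE=\cO_X$. Consider the subscheme $\{x^p=1\}$ in the interior of the extra component of an expansion.

The position of that component is a non-zero integral linear function $a$ on the cone of the corresponding point of $\sQ$. The stabiliser of the image point in $\fB$ is a torus, and it acts on the component through the character $a$. So the stabiliser in $\sQ$ is the kernel of the $p$th power of this character, which is not reduced. These models are therefore not Deligne--Mumford, and the statement of Theorem~\ref{thm:A} has to allow for this.

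\begin{thebibliography}{DHKMS}

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. 19 (2017).

\bibitem[AK]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[AHR]{AHR} L.~Allermann, S.~Hampe and J.~Rau, \emph{On rational equivalence in tropical geometry}, Canad. J. Math. 68 (2016).

\bibitem[AR]{AR} L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010).

\bibitem[DHKMS]{DHKMS} H.~Dell, X.~Hu, P.~Kennedy-Hunt, K.~Manali Rahul and M.~Schimpf, \emph{Coherent sheaves in logarithmic geometry}, arXiv:2604.05053.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES (1960--1967).

\bibitem[Fer]{Fer} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003).

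\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[Gro]{Gro} A.~Gross, \emph{Refined tropicalizations for sch\"on subvarieties of tori}, arXiv:1705.05719.

\bibitem[KH23]{KH} P.~Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.

\bibitem[KH26]{KH26} P.~Kennedy-Hunt, \emph{The logarithmic generalised Kummer locus and its tropicalisation}, arXiv:2610.08935.

\bibitem[KR]{KR} P.~Kennedy-Hunt and D.~Ranganathan, \emph{Logarithmic Quot spaces, boundedness, and $K$-tropicalizations}, arXiv:2508.08175.

\bibitem[LW]{LW} J.~Li and B.~Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.

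\bibitem[MR]{MR} D.~Maulik and D.~Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi 12 (2024).

\bibitem[Mol]{Mol} S.~Molcho, \emph{Universal stacky semistable reduction}, Israel J. Math. 242 (2021).

\bibitem[NS]{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006).

\bibitem[Nit]{Nit} N.~Nitsure, \emph{Construction of Hilbert and Quot schemes}, in Fundamental algebraic geometry, Amer. Math. Soc., 2005.

\bibitem[Ols]{Ols} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem[OS]{OS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003).

\bibitem[Tev]{Tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).

\end{thebibliography}

\end{document}
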